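\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}

\title{Sharp Uniqueness at One Frequency for an Electromagnetic Cavity\\ in an Anisotropic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a cavity in an anisotropic medium from electric dipole measurements taken inside the cavity at one frequency. Zeng and Meng proved uniqueness when both material contrasts are definite and their signs are suitably coupled. We remove these conditions. If the wall contains no piece of a sphere or a plane, then every jump of the coefficients reveals it, except the jumps produced by a change of variables. For smooth media the same holds for a jump in a derivative of any order. For analytic media, and analytic walls with no spherical component, this gives a necessary and sufficient condition for uniqueness. No wave number is excluded. Examples show that spheres, and contrasts vanishing to infinite order, are true exceptions.
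\end{abstract}

\section{Introduction}

Interior inverse scattering problems arise when the wall of an enclosure is inspected with transmitters and receivers placed inside it. Perfectly conducting walls were treated in \cite{ZCS} and penetrable acoustic walls in \cite{CCM}. Zeng and Meng \cite{ZM} proved uniqueness for Maxwell's equations with a penetrable anisotropic wall. Their proof, like those for anisotropic scatterers in \cite{CC,Hah}, rests on the well-posedness of a transmission problem and needs sign conditions on both contrasts. For isotropic scatterers we refer to \cite{YZZ}.

Some condition on the medium is unavoidable, because a change of variables turns the vacuum into an invisible anisotropic medium \cite{GKLU}. For the smooth scalar problem at zero frequency, the recent preprint \cite{OAI} shows that changes of variables are the only ambiguity. Maxwell's equations at a nonzero frequency involve two independent tensors, and further ambiguities occur. Our first goal is to show that these cannot hide a jump of any finite order unless the wall is locally a sphere or a plane. Our second goal is to show that this result is sharp.

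We now describe the problem. Let $D\Subset D_1\subset\R^3$ be bounded connected open sets with $C^2$ boundaries. Let $A$ and $N$ be real, symmetric, positive definite matrix functions that belong to $C^1(\overline{D_1}\setminus D)$ and equal $I$ elsewhere. These are the standing assumptions of \cite{ZM}. We call $(D,A,N)$ a \emph{configuration} and $\partial D$ its \emph{wall}, and we write $\nu$ for the outward unit normal. Values of the coefficients on the wall are limits from $D^+=\R^3\setminus\overline D$.

Fix $k>0$ and a ball $C\Subset D$ with boundary $\Sigma$. The dipole field
\[
E^i(x,y,p)=\frac ik\curl\curl\Big(\frac{e^{ik|x-y|}}{4\pi|x-y|}\,p\Big)
\]
generates the scattered field $E^s(x,y,p)$, which satisfies the Silver--M\"uller condition and
\begin{equation}\label{direct}
\curl(A\curl E^s)-k^2NE^s=\curl\big((I-A)\curl E^i\big)-k^2(I-N)E^i\quad\text{in }\R^3 .
\end{equation}
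The \emph{data} are the values $E^s(x,y,p)$ for $x,y\in\Sigma$ and $p\in\R^3$. We say that $D$ is \emph{determined} if every configuration $(\widetilde D,\widetilde A,\widetilde N)$ with the same data satisfies $\widetilde D\subset D$. A smaller cavity can never be excluded, since part of $D$ may be counted as medium. Two determined cavities with the same data coincide, which is the form of uniqueness considered in \cite{ZM}. Our \textbf{inverse problem} is the following.

\medskip
\emph{For which walls, and for which $A$ and $N$, is the cavity determined?}
\medskip

In \cite{ZM} it is assumed that $A$ and $N$ are both uniformly smaller than $I$, or both uniformly larger than $I$, near the wall, and that $k^2$ is not a Maxwell eigenvalue of $C$. The boundary values that a change of variables can produce from the vacuum are exactly those with
\begin{equation}\label{trivial}
AN=I,\qquad (\cof N)\,t\cdot t=|t|^2\quad\text{for all $t$ tangent to }\partial D,
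\end{equation}
where $\cof N=(\det N)N^{-1}$. Suppose that the wall contains no piece of a sphere or a plane. We prove that $D$ is determined, for every $k>0$, unless \eqref{trivial} holds on an open part of the wall. No weaker condition on the boundary values suffices. For smooth media we also treat jumps in derivatives of any order. The precise statements are Theorem \ref{main} and Corollaries \ref{values} and \ref{analytic}.

The closest earlier result on boundary values is due to Holman and Torega \cite[Theorems 3 and 4]{HT}. For smooth media and a known boundary, they recover the tangential parts of the two metrics associated with $A$ and $N$. They recover the full tensors when these tangential parts are not proportional, and obtain partial information otherwise. Condition (a) of Theorem \ref{main} is a $C^1$ counterpart of their results. Our main contribution concerns the degenerate case, in which both tangential metrics are Euclidean.

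We use solutions concentrated near the wall, as in \cite{Is,KV}, and we remove changes of variables order by order, as in \cite{LU}. The additional idea is to apply different changes of variables to the electric and the magnetic field. The mismatch between the two maps produces a helicity integral (see \cite{AK} for this notion). Its leading term is a nonzero multiple of the difference of the principal curvatures of the wall.

Section \ref{prelim} collects preliminary results. In Section \ref{hidden} we derive the relations that a hidden part of the wall must satisfy, and in Section \ref{unique} we prove uniqueness. Section \ref{examples} contains the examples and Section \ref{summary} a summary. One elementary proof is given in the Appendix.

\section{Preliminary results}\label{prelim}

\subsection{The solution operator}

Put $\eps=N$ and $\mu=A^{-1}$, and normalize the magnetic field as $H=k^{-1}A\curl E$. For $U=(U_1,U_2)$ define
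\[
\M U=(\curl U_2-k\eps U_1,\ \curl U_1-k\mu U_2),\qquad
\langle U,U'\rangle=\int U_1\cdot U_1'+U_2\cdot U_2' .
\]
All dot products are bilinear, and $\|\cdot\|$ is the $L^2$ norm. Maxwell's equations read $\M(E,H)=0$. The operator $\M$ is real and formally symmetric, and interchanging the two components interchanges $\eps$ and $\mu$. We write $\M_0$ for the operator with $\eps=\mu=I$.

\begin{lemma}\label{green}
For compactly supported $f=(f_1,f_2)\in L^2$, the equation $\M U=f$ has a unique radiating solution $U=\G f\in H_{\rm loc}(\curl)^2$, and $\langle\G f,f'\rangle=\langle f,\G f'\rangle$. On $L^2$ of any ball, $\G$ is bounded and its two off-diagonal blocks are compact.
\end{lemma}

\begin{proof}
Well-posedness and reciprocity are standard; see \cite[Sections 2.1 and 4.1]{ZM} and \cite{BCT}. If $f_2=0$, then $\dv(\mu U_2)=0$ and $\curl U_2=k\eps U_1+f_1$. For a ball $B$ and a bounded, uniformly positive $\mu$, the space $\{W\in H_0(\curl,B):\dv(\mu W)\in L^2\}$ embeds compactly in $L^2(B)$ \cite{We}. Applying this to $U_2$ times a cutoff shows that $f_1\mapsto U_2$ is compact. The other block is treated in the same way.
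\end{proof}

\subsection{Changes of variables}

Let $d$ be the distance to the wall. A configuration is \emph{smooth} near $x^*\in\partial D$ if, near $x^*$, the wall is $C^\infty$ and the coefficients are $C^\infty$ up to the wall. A \emph{change of variables} near $x^*$ is a $C^2$ diffeomorphism $F$ between neighborhoods of $x^*$ in $\overline{D^+}$ that fixes the wall pointwise. For a vector field $W$ and a positive definite matrix field $\gamma$, set
\[
F^*W=DF^T(W\circ F),\quad F^\sharp W=(\det DF)DF^{-1}(W\circ F),\quad
F^*\gamma=(\det DF)DF^{-1}(\gamma\circ F)DF^{-T}.
\]
The first two are the pull-backs of $W$ as a $1$-form and as a $2$-form. Hence
\begin{equation}\label{rules}
\curl F^*W=F^\sharp\curl W,\qquad (F^*\gamma)F^*W=F^\sharp(\gamma W),\qquad
\int F^\sharp W\cdot F^*W'=\int W\cdot W',
\end{equation}
and $F^*$ preserves tangential traces on the wall. The cofactor matrix transforms as a metric, that is, $\cof F^*\gamma=DF^T(\cof\gamma\circ F)DF$. We call the medium a \emph{transformed vacuum} near $x^*$ if $F^*\eps=F^*\mu=I$ near $x^*$ for some $F$.

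\begin{lemma}\label{change}
The following statements hold near any $x^*\in\partial D$.
\begin{enumerate}
\item[(i)] Let $\gamma$ be $\eps$ or $\mu$. There is a change of variables with $F^*\gamma=I$ on the wall if and only if $(\cof\gamma)t\cdot t=|t|^2$ for all tangent vectors $t$. In the smooth case $F$ can be taken smooth.
\item[(ii)] If the medium is a transformed vacuum near $x^*$, then $D$ is not determined.
\item[(iii)] Let $l\ge1$, and let the wall and the symmetric matrix fields $\alpha=O(d)$ and $L$ be smooth. Suppose that on the wall
\begin{equation}\label{gauge}
Lt\cdot t+(L\nu\cdot\nu)|t|^2=0\quad\text{for all tangent }t .
\end{equation}
Then there is a smooth change of variables $F=\id+O(d^{l+1})$ with
\[
F^*(I+\alpha)=I+\alpha-d^lL+O(d^{l+1}).
\]
If $l=1$, the wall is $C^2$, $\alpha\in C^1$, and $L$ is a constant matrix satisfying \eqref{gauge} at $x^*$, the same holds with $F\in C^2$ and remainder $o(|x-x^*|)$.
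\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\subsection{Concentrated solutions}\label{probes}

Take a point of the wall as the origin, with $\nu(0)=e_3$, and write $x=(x',x_3)$. For $a\in C_0^\infty(\R^2\setminus\{0\})$ define the harmonic function
\[
u(y)=\int a(\xi)e^{\zeta\cdot y}\,d\xi,\qquad \zeta=(i\xi,-|\xi|).
\]
For large $\tau$ put $\kappa=k/\tau$, $\lambda=(|\xi|^2-\kappa^2)^{1/2}$ and $w(y)=-\int a\lambda^{-1}e^{i\xi\cdot y'-\lambda y_3}\,d\xi$. From now on, $E$ and $H$ denote the fields
\[
E(x)=\tau^{3/2}\big(\nabla\partial_3w+\kappa^2we_3\big)(\tau x),\qquad
H(x)=\tau^{3/2}\kappa\,\big(\curl(we_3)\big)(\tau x).
\]
Since $\Delta w+\kappa^2w=0$, the pairs $(E,H)$, $(H,E)$ and their complex conjugates solve $\M_0V=0$ in $\R^3$. We call them \emph{probes}. They are real if $a$ is real and even. With $y=\tau x$ we have
\begin{equation}\label{size}
\tau^{-3/2}E=\nabla u(y)+O(\tau^{-2}),\qquad \tau^{-3/2}H=O(\tau^{-1}),
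\end{equation}
in all Schwartz seminorms on any half-space $y_3\ge-c$.

As the wall is $C^2$, the set $D^+\cap\{|x|<c\tau^{-1/2}\}$ lies in such a half-space. We multiply the probes, and the fields built from them, by $\chi(\tau^{1/2}x)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. In $D^+$ this changes all equations and integrals by $O(\tau^{-\infty})$, so we omit the cutoff from the notation. Integrals involving probes are taken over $D^+$ unless stated otherwise.

Let $\alpha=d^lL+o(d^l)$ with $L$ real, symmetric and continuous. Plancherel's formula gives
\begin{equation}\label{test}
\lim_{\tau\to\infty}\tau^l\int\alpha E\cdot\overline E
=4\pi^2\,l!\int|a|^2\,\frac{L(0)\xi\cdot\xi+L_{33}(0)|\xi|^2}{(2|\xi|)^{l+1}}\,d\xi .
\end{equation}
If this limit vanishes for every $a$, then $L$ satisfies \eqref{gauge} at the origin.

\section{Hidden parts of the wall}\label{hidden}

Throughout this section, $(D,A,N)$ and $(\widetilde D,\widetilde A,\widetilde N)$ have the same data and $\widetilde D\not\subset D$. Let $\Omega$ be the component of $D\cap\widetilde D$ that contains $C$. Since $\widetilde D$ is connected and differs from $\Omega$, it contains a point of $\partial\Omega$, and this point lies on $\partial D$. A small ball $B$ about it satisfies $B\subset\widetilde D$ and $B\cap D\subset\Omega$. We call $\Gamma=B\cap\partial D$ a \emph{hidden part} of the wall. The probes below may be centered at any point of $\Gamma$.

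\subsection{An integral identity}

Let $\mathcal W$ be the space of solutions of $\M_0W=0$ in $C$ with $\nu_\Sigma\times W_1=0$ on $\Sigma$. It is spanned by finitely many regular vector spherical waves, so its elements extend to solutions in $\R^3$ \cite{KH}. The next lemma replaces the assumption $\mathcal W=\{0\}$ made in \cite{ZM}.

\begin{lemma}\label{rank}
If $f,f'\in L^2(\Omega)$ annihilate $\mathcal W$, then $\langle(\G-\widetilde\G)f,f'\rangle=0$.
\end{lemma}

\begin{proof}
By density we may take $f,f'\in C_0^\infty(\Omega)$. The operator $\mathcal R=\G-\widetilde\G$ is symmetric and maps sources in $\Omega$ to vacuum solutions in $\Omega$. It therefore has a smooth kernel on $\Omega\times\Omega$.

Let $g=(p\delta_y,0)$ with $y\in\Sigma$. The first component of $\mathcal Rg$ is a constant multiple of $E^s-\widetilde E^s$, which vanishes on $\Sigma$. Thus $\mathcal Rg$ agrees with an element of $\mathcal W$ in $C$, and by analyticity in $\Omega$. It follows that $\langle\mathcal Rf,g\rangle=\langle f,\mathcal Rg\rangle=0$. So the first component of $\mathcal Rf$ also vanishes on $\Sigma$. Hence $\mathcal Rf\in\mathcal W$ and $\langle\mathcal Rf,f'\rangle=0$.
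\end{proof}

\begin{lemma}\label{identity}
Let $V,V'$ be probes. Let $U,U'\in H(\curl,D^+)^2$ have the same tangential traces on the wall as $V,V'$, norms bounded by a power of $\tau$, and supports shrinking to the origin. Put $r=\M U$ and $r'=\M U'$ in $D^+$, and $r=r'=0$ in $D$. Then
\begin{equation}\label{id}
\langle r,U'\rangle=\langle r,\G r'\rangle+O(\tau^{-\infty}),
\end{equation}
and
\begin{equation}\label{est}
|\langle r,U'\rangle|\le c\big(\|r_1\|\|r_1'\|+\|r_2\|\|r_2'\|\big)+o(1)\|r\|\|r'\|+O(\tau^{-\infty}).
\end{equation}
Estimate \eqref{est} remains true if $(\eps,\mu)$ is replaced by $(F^*\eps,F^*\mu)$ for a change of variables $F$.
\end{lemma}

\begin{proof}
Extend $V|_{D^+}$ to an $H^1$ field with compact support in $B$ and polynomially bounded norm. Extend $U$ by $V$ in $D$, and put $f=1_D\M_0V$. Do the same for the primed fields. Then $\M U=f+r$ in $\R^3$, so $U=\G(f+r)$. Also $\M_0V=f+O(\tau^{-\infty})$, and the second medium is the vacuum in $B$. Hence $V=\widetilde\G f+O(\tau^{-\infty})$ in $L^2(B)$. By reciprocity,
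\[
\langle r,U'-\G r'\rangle=\langle r,\G f'\rangle=\langle U-\G f,f'\rangle
=\langle(\widetilde\G-\G)f,f'\rangle+O(\tau^{-\infty}).
\]
For $W\in\mathcal W$, the integral of $\M_0V\cdot W$ over $\R^3$ is zero, so $\langle f,W\rangle=O(\tau^{-\infty})$. Thus $f$ and $f'$ differ by $O(\tau^{-\infty})$ from sources that annihilate $\mathcal W$, and Lemma \ref{rank} gives \eqref{id}.

The norm of a compact operator on $L^2$, restricted to functions supported in a ball, tends to zero with the radius of the ball. So \eqref{est} follows from Lemma \ref{green}. The last assertion follows from \eqref{rules} on applying \eqref{est} to $(F^{-1})^*U$ and $(F^{-1})^*U'$.
\end{proof}

\begin{lemma}\label{metric}
On $\Gamma$ we have $(\cof\eps)t\cdot t=(\cof\mu)t\cdot t=|t|^2$ for all tangent vectors $t$.
\end{lemma}

\begin{proof}
Let $V=(E,H)$ and $r=-k((\eps-I)E,(\mu-I)H)$. Applying \eqref{id} to the fields $\overline V$ and $V$ gives $\langle\overline r,V-\G r\rangle\to0$.

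Pass to the variable $y=\tau x$ and divide the fields by $\tau^{3/2}$, which preserves $L^2$ norms. Let $\eps_\infty$ equal $\eps(0)$ for $y_3>0$ and $I$ for $y_3<0$. Then $r\to(-k(\eps_\infty-I)\nabla u,0)$ in $L^2$. By Lemma \ref{green}, the first component of $\G r$ has a weak limit $Z\in L^2(\R^3)$ along a subsequence. The second equation of $\M\G r=r$ and the divergence of the first give
\[
\curl Z=0,\qquad \dv\big(\eps_\infty(\nabla u-Z)\big)=0 .
\]
These equations have a unique solution in $L^2$, which we compute by Fourier transformation in $y'$. Let $\zeta_\eps=(i\xi,-\lambda_\eps)$ solve $\eps(0)\zeta_\eps\cdot\zeta_\eps=0$ with $\re\lambda_\eps>0$. The quadratic formula gives
\[
q:=-\eps(0)\zeta_\eps\cdot e_3=\big(\cof\eps(0)\,t\cdot t\big)^{1/2},\qquad t=e_3\times\xi .
\]
For $y_3>0$, the field $\nabla u-Z$ is the gradient of $\int a\,\frac{2|\xi|}{|\xi|+q}\,e^{\zeta_\eps\cdot y}d\xi$. Integration by parts yields
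\[
0=\int_{y_3>0}(\eps(0)-I)(\nabla u-Z)\cdot\nabla\overline u\,dy
=4\pi^2\int|a|^2\,2|\xi|\,\frac{q-|\xi|}{q+|\xi|}\,d\xi .
\]
As $a$ is arbitrary, $q=|\xi|$. The probe $(H,E)$ gives the statement for $\mu$.
\end{proof}

\subsection{Separate changes of variables for the two fields}

By Lemmas \ref{metric} and \ref{change}(i), each of $\eps$ and $\mu$ can be reduced to $I$ on $\Gamma$, but the two reductions may need different maps. We say that the medium has a \emph{representation of order} $m\ge1$ near a point of $\Gamma$ if, after a change of variables,
\begin{equation}\label{rep}
\eps=\Psi^*(I+\alpha),\qquad \mu=I+\beta,\qquad \Psi=\id+X,\qquad \alpha,\beta,X=O(d^m).
\end{equation}
Here $\Psi$ is a further change of variables, and $\alpha,\beta\in C^1$ are symmetric. For $m\ge2$ we require all these objects, and the wall, to be smooth.

We use the homotopy operator of the Poincar\'e lemma,
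\begin{equation}\label{K}
(KW)(x)=\int_0^1(I+sDX)^T\big[W(x+sX)\times X\big]\,ds,\qquad X=X(x).
\end{equation}
It satisfies $KW=0$ on the wall. Cartan's formula for the maps $\id+sX$ gives
\begin{equation}\label{cartan}
\curl KW=\Psi^\sharp W-W\qquad\text{if }\dv W=0 .
\end{equation}

At the origin $DX=z\otimes e_3$ for some $z$ with $z_3>-1$. Hence $|x+sX|$ is comparable to $|x|$ for small $x$. On the support of the cutoff, both $x$ and $\Psi(x)$ lie in a half-space $x_3\ge-c/\tau$, and so does the segment between them. We may therefore use \eqref{size} in \eqref{K}. Since $X=O(|x|^m)$ and $DX=O(|x|^{m-1})$, we obtain
\begin{equation}\label{Ksize}
\|KE\|=O(\tau^{-m}),\qquad \|KE-E\times X\|=O(\tau^{1-2m}),\qquad \|\Psi^\sharp E-E\|=O(\tau^{1-m}).
\end{equation}
The same bounds hold for $H$ with an extra factor $\tau^{-1}$.

\begin{lemma}\label{born}
For a representation of order $m$,
\begin{align}
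\int\alpha E\cdot\overline E+\beta H\cdot\overline H-2k\re X\cdot(E\times\overline H)&=O(\tau^{-2m}),\label{ee}\\
\int\beta E\cdot\overline E+\alpha H\cdot\overline H+2k\re X\cdot(E\times\overline H)&=O(\tau^{-2m}),\label{mm}\\
\int\alpha E\cdot\overline H+\beta H\cdot\overline E+k\,KE\cdot\overline E-k(H\times X)\cdot\overline H&=O(\tau^{-2m}).\label{em}
\end{align}
If $\alpha,\beta=o(|x|^m)$, then the right side of \eqref{em} is $o(\tau^{-2m})$.
\end{lemma}

\begin{proof}
To a probe $V=(V_1,V_2)$ we associate
\[
U=(\Psi^*V_1-kKV_2,\ V_2+kKV_1),
\]
which has the same tangential traces. By \eqref{rules} and \eqref{cartan}, $\curl U_1=kV_2$ and $\curl U_2=k\Psi^\sharp V_1$. Since $\eps\Psi^*V_1=\Psi^\sharp(V_1+\alpha V_1)$, we find
\[
r=\M U=-k\big(\Psi^\sharp(\alpha V_1)-k\eps KV_2,\ \ \beta V_2+k\mu KV_1\big).
\]
Put $n_1=\|\alpha V_1\|+\|KV_2\|$ and $n_2=\|\beta V_2\|+\|KV_1\|$. Both are $O(\tau^{-m})$, and $\|r_j\|\le cn_j+O(\tau^{-\infty})$. For a second probe $V'$, multiplying out gives
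\[
-k^{-1}\langle r,U'\rangle=Q+O(n_1n_1'+n_2n_2')+O(\tau^{-\infty}),
\]
where
\[
Q=\int\alpha V_1\cdot V_1'+\beta V_2\cdot V_2'+k\,KV_1\cdot V_2'-k\,KV_2\cdot\Psi^\sharp V_1' .
\]
Now \eqref{est} implies
\begin{equation}\label{Q}
|Q|\le c(n_1n_1'+n_2n_2')+o(\tau^{-2m}).
\end{equation}

Take $V'=\overline V$, first with $V=(E,H)$ and then with $V=(H,E)$. Each of the last two terms of $Q$ contains one factor $H$ or $\overline H$. By \eqref{Ksize}, we may replace $KW$ by $W\times X$, and $\Psi^\sharp$ by the identity, at a cost $O(\tau^{-2m})$. This proves \eqref{ee} and \eqref{mm}.

Next take $V=(E,H)$ and $V'=(\overline H,\overline E)$. The same replacement in the last term alone costs $O(\tau^{-2m-1})$, which proves \eqref{em}. If $\alpha,\beta=o(|x|^m)$, then for this pair $n_1$ and $n_2'$ are $o(\tau^{-m})$. Hence \eqref{Q} gives $Q=o(\tau^{-2m})$.
\end{proof}

\begin{lemma}\label{normal}
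For a representation of order $m$, write $X=d^mz+o(d^m)$ with $z$ continuous. Then $z=\theta\nu$ on the wall for a scalar function $\theta$.
\end{lemma}

\begin{proof}
By \eqref{em}, $\int KE\cdot\overline E=O(\tau^{-m-1})$. On the other hand, with $z=z(0)$, rescaling and Plancherel's formula give
\[
\lim_{\tau\to\infty}\tau^m\int KE\cdot\overline E=4\pi^2\int|a|^2\,\omega(\xi)\,(\zeta\times z)\cdot\overline\zeta\,d\xi .
\]
For $m\ge2$ we have $\omega=m!\,(2|\xi|)^{-m-1}$ by \eqref{Ksize}. For $m=1$, the rescaled operator \eqref{K} tends to $W\mapsto y_3\int_0^1W(y+sy_3z)\times z\,ds$, and therefore
\[
\omega=\int_0^1\frac{ds}{(2|\xi|-s\,\zeta\cdot z)^2}=\frac1{2|\xi|\,(2|\xi|-\zeta\cdot z)} .
\]
In both cases $\omega\ne0$, so $z\cdot(\zeta\times\overline\zeta)=0$ for all $\xi$. Since $\zeta\times\overline\zeta=2i|\xi|\,e_3\times\xi$, the vector $z$ is parallel to $e_3$.
\end{proof}

\subsection{The effect of curvature}

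It remains to detect the normal stretch $\theta$. For a real probe $(E\times X)\cdot E=0$, so the helicity integral $\int KE\cdot E$ has no term linear in $X$. We now compute its first nonvanishing term.

\begin{lemma}\label{curv}
Consider a representation of order $m$, and write the wall as $x_3=\frac12Sx'\cdot x'+o(|x'|^2)$ with $S$ symmetric. Let $a\not\equiv0$ be real, even in $\xi_1$ and in $\xi_2$, and supported in $\{|\xi_1|>|\xi_2|\}$. If $\theta(0)\ne0$ and $S_{12}\ne0$, then $\tau^{2m}\int KE\cdot E$ has a nonzero limit.
\end{lemma}

\begin{proof}
Write $J=\int KE\cdot E$, $\theta=\theta(0)$ and $u_\tau(x)=\tau^{1/2}u(\tau x)$.

\emph{Step 1: reduction to a model.} We have $d=x_3-\frac12Sx'\cdot x'+o(|x|^2)$ and $\nabla d=e_3-Sx'+o(|x|)$. By Lemma \ref{normal}, the Taylor polynomial of $X\in C^{m+1}$ of degree $m+1$ is therefore $\theta x_3^me_3+X_1$, where
\[
X_1=-\theta\Big(\frac m2x_3^{m-1}(Sx'\cdot x')e_3+x_3^mSx'\Big)+x_3^m(b\cdot x')e_3+x_3^{m+1}h
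\]
for some $b\in\R^2$ and $h\in\R^3$. Because $(E\times X)\cdot E=0$,
\[
KE\cdot E=\int_0^1\Big\{\big[(E(x+sX)-E(x))\times X\big]\cdot E+s\big[E(x+sX)\times X\big]\cdot(DX\,E)\Big\}\,ds .
\]
Each term contains two factors built from $X$ and contributes $O(\tau^{1-2m})$ to $J$.

In the variable $y=\tau x$, the term $X_1$ and the curvature of the wall are perturbations of relative size $\tau^{-1}$. The Taylor remainders of $X$, $DX$ and the wall, and the difference $E-\nabla u_\tau$, have relative size $o(\tau^{-1})$. We expand to first order, using the rapid decay in \eqref{size} for dominated convergence, and obtain
\[
J=J_0(\tau)+\tau^{-2m}\ell(S,b,h)+o(\tau^{-2m}).
\]
Here $J_0$ is the integral for a flat wall, $X=\theta x_3^me_3$ and $E=\nabla u_\tau$. The form $\ell$ is linear and depends only on $m$, $\theta$ and $a$.

The function $u$ is even in $y_1$ and in $y_2$, and \eqref{K} contains one cross product. Hence $J$ changes sign when the wall and $X$ are reflected in either of the planes $x_1=0$ and $x_2=0$. It follows that $J_0=0$. Among the entries of $S$, $b$ and $h$, only $S_{12}$ changes sign under both reflections, so $\ell$ is a multiple of $S_{12}$. We may thus compute $\ell$ in the model
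\[
\text{wall: }x_3=\sigma x_1x_2,\qquad X=\theta d^m\nabla d,\qquad E=\nabla u_\tau,\qquad \sigma=S_{12}.
\]

\emph{Step 2: the model.} Use normal coordinates $(x',s)$, where $s=d$ and $x'$ parametrizes the foot point on the wall. Let $v(x',s)$ be $u_\tau$ in these coordinates. The tangential metric is $g=I-2sS+O(|x|^2)$, and now $\operatorname{tr}S=0$. The tangential flux components of $\nabla u_\tau$ are $P\nabla'v$, with
\[
P=\sqrt{\det g}\,g^{-1}=I+2sS+O(|x|^2).
\]
The operator $K$ integrates a $2$-form along the normal segment from $s$ to $s+\theta s^m$. Therefore
\[
J=\iint\int_s^{s+\theta s^m}\det\big[(P\nabla'v)(x',s),\,(P\nabla'v)(x',s')\big]\,ds'\,ds\,dx'+o(\tau^{-2m}).
\]

The determinant vanishes at $s'=s$ for every $P$. Hence the terms of second order in $|x|$ in its expansion contribute $O(\tau^{-2}\tau^{1-2m})$. The term with $P=I$ is a Jacobian in $x'$, and its integral in $x'$ is $O(\tau^{-\infty})$. The term of first order is
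\[
2\sigma(s'-s)\big(\partial_1v(x',s)\,\partial_1v(x',s')-\partial_2v(x',s)\,\partial_2v(x',s')\big).
\]
In this term we may replace $v(x',s)$ by $u_\tau(x',s)$. Plancherel's formula then gives
\[
J=8\pi^2\sigma\tau\int(\xi_1^2-\xi_2^2)\,a^2\int_0^{\tau^{-1/2}}\!\!\int_s^{s+\theta s^m}(s'-s)e^{-\tau|\xi|(s+s')}\,ds'\,ds\,d\xi+o(\tau^{-2m}).
\]
The innermost integral is positive for either sign of $\theta$. Rescale $s$ and $s'$ by $\tau$, recalling that $\theta>-1$ when $m=1$. We find that $\tau^{2m}J$ converges to a positive multiple of $\sigma$.
\end{proof}

\section{Uniqueness of the inverse problem}\label{unique}

\subsection{The main theorem}

A point of the wall is \emph{umbilic} if its two principal curvatures coincide.

\begin{theorem}\label{main}
Let $k>0$ be arbitrary. Suppose that every point $x^*$ in a dense subset of $\partial D$ has at least one of the following properties.
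\begin{enumerate}
\item[(a)] At $x^*$, either $\eps\nu\times\mu\nu\ne0$, or there is a tangent vector $t$ with $(\cof\eps)t\cdot t\ne|t|^2$ or $(\cof\mu)t\cdot t\ne|t|^2$.
\item[(b)] The point $x^*$ is not umbilic, and $\eps(x^*)\ne\mu(x^*)$.
\item[(c)] The point $x^*$ is not umbilic, the configuration is smooth near $x^*$, and there is an integer $j$ such that no smooth change of variables gives $F^*\eps=I+O(d^j)$ and $F^*\mu=I+O(d^j)$ near $x^*$.
\end{enumerate}
Then $D$ is determined. In particular, two such configurations with the same data have the same cavity.
\end{theorem}

\begin{proof}
Suppose that $D$ is not determined, and let $\Gamma$ be a hidden part of the wall. We show that no point $x^*\in\Gamma$ satisfies (a), (b) or (c). This contradicts the density assumption.

\emph{Step 1: a representation of order one.} By Lemmas \ref{metric} and \ref{change}(i), a change of variables makes $\mu=I$ on the wall near $x^*$. The same lemmas then provide a change of variables $G$ with $G^*\eps=I$ on the wall. Taking $\Psi=G^{-1}$ gives \eqref{rep} with $m=1$. By Lemma \ref{normal}, on the wall
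\begin{equation}\label{wall}
\mu=I,\qquad \eps=(1+\theta)(I-\nu\otimes\nu)+(1+\theta)^{-1}\nu\otimes\nu .
\end{equation}
Thus $\eps\nu$ and $\mu\nu$ are parallel. This property is invariant under changes of variables, because $DF^{-T}\nu$ is parallel to $\nu$. Together with Lemma \ref{metric}, this shows that (a) fails.

Assume from now on that $x^*$ is not umbilic. In Steps 2--4 we start from a representation of order $m$. In the nonsmooth case we take $m=1$ and work only at the point $x^*$.

\emph{Step 2: improvement of $\alpha$ and $\beta$.} By \eqref{ee} and \eqref{mm}, both $\int\alpha E\cdot\overline E$ and $\int\beta E\cdot\overline E$ are $O(\tau^{-m-1})$. By \eqref{test}, the coefficients of $d^m$ in $\alpha$ and $\beta$ satisfy \eqref{gauge}. We remove them with Lemma \ref{change}(iii). For $\alpha$, we replace $I+\alpha$ by $F^*(I+\alpha)$ and $\Psi$ by $F^{-1}\circ\Psi$. For $\beta$, we pull back the whole medium by the corresponding map $F$ and replace $\Psi$ by $\Psi\circ F$. Since $F=\id+O(d^{m+1})$, the function $\theta$ does not change. We now have $\alpha,\beta=O(d^{m+1})$ in the smooth case, and $\alpha,\beta=o(|x-x^*|)$ in the nonsmooth case.

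\emph{Step 3: improvement of $\alpha+\beta$.} This step is needed only for $m\ge2$. The terms containing $X$ cancel in the sum of \eqref{ee} and \eqref{mm}, so
\[
\int(\alpha+\beta)E\cdot\overline E+(\alpha+\beta)H\cdot\overline H=O(\tau^{-2m}).
\]
Suppose that $\alpha+\beta=O(d^l)$ with $m<l<2m$. By \eqref{test}, the coefficient of $d^l$ satisfies \eqref{gauge}. We remove it by changing $\alpha$ and $\Psi$ as in Step 2. This preserves $\theta$ and the bounds $\alpha,\beta=O(d^{m+1})$. After finitely many repetitions, $\alpha+\beta=O(d^{2m})$.

\emph{Step 4: the stretch vanishes.} Take $x^*$ as the origin. In all cases we have reached
\[
\alpha,\beta=o(|x|^m),\qquad \alpha+\beta=o(|x|^{2m-1}).
\]
For a real probe, \eqref{em} and the last assertion of Lemma \ref{born} give
\[
k\int KE\cdot E=-\int(\alpha+\beta)E\cdot H+o(\tau^{-2m})=o(\tau^{-2m}).
\]
Since $x^*$ is not umbilic, the tangential axes can be chosen so that $S_{12}\ne0$. Lemma \ref{curv} now forces $\theta(x^*)=0$. For $m=1$, this and \eqref{wall} give $\eps(x^*)=\mu(x^*)$, so (b) fails.

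In the smooth case the same argument applies at all wall points near $x^*$, as they are not umbilic either. Hence $X=O(d^{m+1})$, and we have a representation of order $m+1$. By induction there are representations of all orders. One of order $j+1$ gives $\eps,\mu=I+O(d^j)$ after a smooth change of variables, so (c) fails.
\end{proof}

\begin{remark}
If $N>I$ or $N<I$ at a wall point, then $\cof N>I$ or $\cof N<I$ there, so (a) holds whatever $A$ is. Thus Theorem \ref{main} contains the uniqueness theorem of \cite{ZM}. Condition (a) also covers every nonzero isotropic jump. This includes the values $A=I$, $N=2I$ used in the numerical examples of \cite{ZM}, which the theorem there excludes.
\end{remark}

\subsection{Necessary and sufficient conditions}

We recall that a connected $C^2$ surface consisting of umbilic points lies in a sphere or a plane. The first corollary identifies the boundary values that guarantee uniqueness.

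\begin{corollary}\label{values}
Suppose that $\partial D$ contains no open piece of a sphere or a plane. If \eqref{trivial} holds on no nonempty open part of $\partial D$, then $D$ is determined. Otherwise there is a configuration with the same cavity, and the same values of $A$ and $N$ on $\partial D$, in which $D$ is not determined.
\end{corollary}

\begin{proof}
In the first case, the points that are not umbilic and the points where \eqref{trivial} fails form two open dense subsets of the wall. On their intersection, (a) or (b) holds.

In the second case, Lemma \ref{change}(i) gives a change of variables $F$ such that $\gamma=(F^{-1})^*I$ equals $\eps=\mu$ on the wall near some point $x^*$. Let $0\le\chi\le1$ be a cutoff with small support that equals $1$ near $x^*$. In $D^+$, replace $\eps$ and $\mu$ by $\chi\gamma+(1-\chi)\eps$ and $\chi\gamma+(1-\chi)\mu$. The boundary values are unchanged, and Lemma \ref{change}(ii) applies.
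\end{proof}

\begin{corollary}\label{analytic}
Suppose that $\partial D$ is real analytic and that none of its components is a sphere. Let $A$ and $N$ be real analytic up to the wall in a one-sided neighborhood of it. Then $D$ is determined if and only if there is no wall point near which the medium is a transformed vacuum.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{change}(ii). Conversely, suppose that $D$ is not determined. By analyticity and compactness, the points of the wall that are not umbilic are dense. By Theorem \ref{main}, (c) fails at one of them, say $x^*$.

Let $F(x+s\nu(x))$ be the point at distance $s$ along the geodesic of the metric $\cof\mu$ that leaves the wall orthogonally at $x$. This is an analytic change of variables near $x^*$. The pair $(F^*\eps,F^*\mu)$ is unaffected if the medium is first pulled back by a smooth change of variables. If $\eps,\mu=I+O(d^j)$, the geodesic equation gives $F=\id+O(d^{j+1})$, and hence $F^*\eps,F^*\mu=I+O(d^j)$. Since (c) fails, these last bounds hold for every $j$. By analyticity, $F^*\eps=F^*\mu=I$ near $x^*$.
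\end{proof}

\section{Examples of non-uniqueness}\label{examples}

We show that neither the curvature condition nor the finite order condition can be dropped. The construction applies the classical Liouville transformation to each of the two polarizations, and we include it only to establish sharpness. For scalar equations, other examples of non-uniqueness are given in \cite{DEHKN}.

In this section $r=|x|$ and $\hat x=x/r$. Let $0<R_1<R_2$, and let $\rho\in C^\infty[R_1,R_2]$ be close to $1$ in $C^2$, with $\rho=1$ and $\rho'=0$ at both endpoints. Put
\[
\vartheta=-\arctan\frac{\rho'}{k\rho},\qquad T=r+\frac\vartheta k,\qquad \eta=\frac1{\rho\cos\vartheta}.
\]
In the shell $R_1\le r\le R_2$ define
\begin{equation}\label{shell}
\mu=\rho^2I,\qquad \eps=\eta^2\Big(T'(I-\hat x\otimes\hat x)+\frac{T^2}{r^2T'}\,\hat x\otimes\hat x\Big),
\end{equation}
and let $\eps=\mu=I$ elsewhere.

\begin{lemma}\label{invisible}
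If $\M_0V=0$ near the closed shell, then the scattered field $\G(\M_0-\M)V$ vanishes outside the shell. If $\rho\not\equiv1$, then $\eps\not\equiv\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{green} and expansion in vector spherical harmonics, it suffices to consider a single mode. Let $Y$ be a spherical harmonic of degree $n\ge1$, and put $\Lambda=n(n+1)$. The electric field $r^{-1}\phi(r)\,\hat x\times\nabla_{S^2}Y$ and the magnetic field $r^{-1}\psi(r)\,\hat x\times\nabla_{S^2}Y$ generate solutions in the shell if, respectively,
\begin{equation}\label{modes}
\Big(\frac{\phi'}{\rho^2}\Big)'+\Big(k^2\eta^2T'-\frac{\Lambda}{\rho^2r^2}\Big)\phi=0,\qquad
\Big(\frac{\psi'}{\eta^2T'}\Big)'+\Big(k^2\rho^2-\frac{\Lambda T'}{\eta^2T^2}\Big)\psi=0 .
\end{equation}
Their tangential traces are given by $(\phi,\phi'/\rho^2)$ and $(\psi,\psi'/(\eta^2T'))$.

Let $v$ solve the vacuum equation $v''+(k^2-\Lambda/r^2)v=0$. Differentiation shows that $\phi=\rho v$ and $\psi=\eta\,(v\circ T)$ solve equations of the form \eqref{modes}, with $k^2\eta^2T'$ and $k^2\rho^2$ replaced by functions independent of $\Lambda$ and $v$. To identify these functions, take $\Lambda=0$ and $v=e^{ikr}$. From $\rho'/\rho=-k\tan\vartheta$ and $\eta'/\eta=kT'\tan\vartheta$ we get
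\[
\phi'=ik\rho^2\psi,\qquad \psi'=ik\eta^2T'\phi .
\]
Thus \eqref{modes} holds for $\Lambda=0$, and hence for every $\Lambda$.

At both endpoints we have $T=r$, $\rho=\eta=1$ and $\rho'=\eta'=0$. Both pairs of traces therefore equal $(v,v')$ there. The solution in the shell joins the vacuum mode on both sides, which proves the first assertion.

If $\eps\equiv\mu$, then $T'=T/r$. Hence $T=r$, $\vartheta=0$ and $\rho\equiv1$.
\end{proof}

\begin{example}[Balls]
Let $D=\{r<R_1\}$ contain $\overline C$, and take $\rho=1+\delta(r-R_1)^2(R_2-r)^2$ with small $\delta\ne0$. The medium \eqref{shell} is analytic in the closed shell. Since $T'(R_1)=1-\rho''(R_1)/k^2\ne1$, we have $\eps\ne\mu$ at every point of the wall. By Lemma \ref{invisible} the data vanish. Thus balls of different radii have the same data, although \eqref{trivial} fails everywhere on their walls. Spheres must therefore be excluded in (b), (c) and both corollaries.
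\end{example}

\begin{example}[Contact of infinite order]
Let $D$ be any smooth cavity. Choose disjoint closed balls in $D_1\setminus\overline D$ whose set of accumulation points is $\partial D$. In the $i$th ball place a translate of a shell \eqref{shell}, with $\rho_i-1\not\equiv0$ compactly supported between its two radii. Choose the amplitudes so small that the sum of the contrasts converges in $C^\infty(\R^3)$.

For a dipole in $D$, let $W_i$ be the field scattered by the $i$th shell alone. It is supported in that shell, and for small enough amplitudes $\sum_iW_i$ converges in $H(\curl)^2$. As the shells are disjoint, this sum is the field scattered by the whole medium. So the data vanish and $D$ is not determined. Yet every neighborhood of every wall point contains points with $\eps\ne\mu$, so the medium is a transformed vacuum near no wall point. Hence the finite order condition in (c) cannot be dropped for any wall.
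\end{example}

\section{Summary}\label{summary}

At one frequency, a wall with no spherical or planar piece is revealed by every jump of finite order that does not come from a change of variables. No sign condition and no eigenvalue condition are needed. For such walls we obtained the exact condition on the boundary values in the regularity class of \cite{ZM}, and an exact condition on the medium in the analytic class. We have not classified the media that can hide a spherical or planar wall, nor the smooth media that hide a wall by contact of infinite order. The examples show that both classes contain more than transformed vacua.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{change}]
(i) Necessity follows from the transformation law for $\cof\gamma$, since $DF\,t=t$ for tangent $t$. For sufficiency, we need a change of variables such that $DF\,\nu$ is the outward unit normal of the metric $\cof\gamma$. Then $\cof F^*\gamma=I$ on the wall, and so $F^*\gamma=I$ there.

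In a $C^2$ chart that flattens the wall, this requirement prescribes $\partial_3F=e_3+z(x')$ on $x_3=0$, where $z\in C^1$ and $z_3>-1$. Let $\varphi\in C_0^\infty(\R^2)$ have integral $1$, and put
\[
F(x)=x+x_3\int z(x'+x_3y')\varphi(y')\,dy' .
\]
After an integration by parts in $y'$, each first derivative of $F-\id$ has the form $\int z(x'+x_3y')\widetilde\varphi(y')\,dy'$ with $\widetilde\varphi\in C_0^\infty$. Hence $F\in C^2$, and it has the required derivative on the wall. It is smooth if $z$ and the chart are.

(ii) Let $F^*\eps=F^*\mu=I$ near $x^*$. In a flattening chart centered at $x^*$, write $\partial_3F=e_3+z$ on the wall and put
\[
F_1=\id+\chi(x')\psi(x_3)(F-\id).
\]
Here $0\le\chi,\psi\le1$ are cutoffs equal to $1$ near $0$. We choose $\psi$ with small support and with $|x_3\psi'|$ small. Then $DF_1$ is uniformly close to the invertible matrix $I+\chi\psi\,z\otimes e_3$. Thus $F_1$ is a proper local diffeomorphism of the closed half-space that fixes its boundary, and so it is a diffeomorphism.

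Extended by the identity, $F_1$ is a bi-Lipschitz map of $\R^3$ that fixes $D$ and the exterior of a small ball. By \eqref{rules}, the medium $(F_1^*\eps,F_1^*\mu)$ has the same data. It is the vacuum on both sides of the wall near $x^*$, so the wall can be pushed outward there without changing the data.

(iii) Put $z=L\nabla d$ and $F=\id+d^{l+1}z/(l+1)$. Then $DF=I+d^lz\otimes\nabla d+O(d^{l+1})$, and
\[
F^*(I+\alpha)=I+\alpha+d^l\big((z\cdot\nabla d)I-z\otimes\nabla d-\nabla d\otimes z\big)+O(d^{l+1}).
\]
By \eqref{gauge}, the matrix in parentheses equals $-L$ on the wall. In the nonsmooth case take the constant vector $z=L\nu(x^*)$. Then $F\in C^2$ because $d\in C^2$, and the same computation holds up to $o(|x-x^*|)$.
\end{proof}

\end{document}
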